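# A quaternionic proof that lattices of large systole contain a fixed 3-manifold group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hillen proved that the commensurability class of $SU(I_8;\mathcal O_d,\tau)$ contains lattices of arbitrarily large systole, all containing a fixed finite-index subgroup of the fundamental group of vol3. We give a short proof with no computer calculations. One change of basis turns the Cooper–Long–Thistlethwaite representation of vol3 into a representation by $2\times2$ matrices over a quaternion order. The required arithmetic properties can be read off from this form.

## 1. Introduction

Let $d\ge2$ be square-free. Let $F=\mathbb Q(\sqrt d)\subset\mathbb R$, with ring of integers $\mathcal O$ and nontrivial automorphism $\tau$. For a matrix $g$ over $F$ put $g^\dagger=\tau(g)^\top$. For $J=J^\dagger\in GL_8(F)$ and an integer $N\geq1$, put
$$\Gamma(J,N)=\{g\in SL_8(\mathcal O):\ g^\dagger Jg=J,\ \ g\equiv I \bmod N\}.$$
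Thus $\mathcal L=\Gamma(I,1)$ is $SU(I_8;\mathcal O,\tau)$. Let $V=\langle a,b\rangle$ be the fundamental group of the closed hyperbolic 3-manifold vol3, with its usual generators.

The systole of a torsion-free lattice $\Lambda<SL_8(\mathbb R)$ is the least length of a closed geodesic in $\Lambda\backslash SL_8(\mathbb R)/SO(8)$. We normalize the metric so that the geodesic $\theta\mapsto e^{\theta Z}SO(8)$, for $Z$ symmetric and traceless, has speed $(\operatorname{tr}Z^2)^{1/2}$.

**Theorem.** *There is a finite-index subgroup $\Pi<V$ with the following property. For every square-free $d\ge 2$ and every solution of $t^2-dy^2=1$ in positive integers, $\Pi$ embeds in a torsion-free non-uniform arithmetic lattice $\Lambda_t<SL_8(\mathbb R)$, commensurable with $\mathcal L$, such that*
$$\operatorname{sys}(\Lambda_t)\ge\log(2t-1).$$

Pell's equation has solutions with $t\to\infty$, so this gives the full main theorem of [H].

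### Previous work

Belolipetsky [Bel] showed that closed hyperbolic manifolds with systole tending to infinity cannot contain surface subgroups of bounded genus. Long and Reid [LR] showed that this fails for lattices in $SL_3(\mathbb R)$. Hillen [H] proved the 3-manifold version above, without stating the explicit bound. Hers is the only earlier proof I know, although I have not been able to search the recent literature.

I keep Hillen's strategy: double the Cooper–Long–Thistlethwaite representation, specialize at solutions of Pell's equation, and obtain $\Pi$ from a finite image at $t=0$. No lemma of [H] is used, nor are its 8-dimensional matrices.

### What is new

The new ingredient is the quaternionic normal form (3), with its multiplication rules (5). It replaces all the computer calculations in Hillen's argument. An elementary systole estimate, valid at composite levels, removes two of the external theorems she uses.

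| Step | In [H] | Here |
|---|---|---|
| Integral 8-dimensional representation | Extracted by computer from a 16-dimensional one, with conjugacy checked by computer | Cayley–Hamilton for $2\times2$ matrices |
| Invariant form and its determinant | Computed by machine | A trace form whose determinant is visibly a square |
| Finite image at $t=0$ | Computer enumeration | A bounded subset of a lattice is finite |
| Congruence levels | Carmichael's primitive divisor theorem | The level is $2t$ |
| Systole | Trace–length bounds and Newton's identities | A nonzero integer has absolute value at least 1 |

## 2. Background

We use three standard inputs, all also used in [H]. In block matrices, a scalar means that multiple of the identity.

**(I) The deformation of vol3** (Cooper–Long–Thistlethwaite [CLT1, CLT2]). For real $t\ge1$ put $w=\sqrt{t^2-1}$, $r=\sqrt{t^2+2}$, $E=\operatorname{diag}(1,-1)$, and
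$$U=\begin{pmatrix}w/r&1\\-1-w^2/r^2&-w/r\end{pmatrix},\qquad Y=\frac12\begin{pmatrix}t+r&0\\0&t-r\end{pmatrix},\tag{1}$$
$$\tilde u=\begin{pmatrix}1&0\\0&U\end{pmatrix},\qquad \tilde c=\begin{pmatrix}Y&E(1-Y^2)\\E&-Y\end{pmatrix}.$$
*Then $a\mapsto\tilde u^2\tilde c$, $b\mapsto\tilde c\tilde u\tilde c\tilde u^3$ defines a faithful representation $V\to SL_4(\mathbb R)$.*

These are the $4\times4$ matrices reproduced in the appendix of [H], written in blocks. The formula $b=(aua)^{-1}u$ there reduces to ours because $\tilde u^4=\tilde c^2=1$. The representation is the hyperbolic holonomy at $t=1$. It stays faithful along the path by the openness and closedness theorems of Koszul and Benoist for convex projective structures (see [Ben]).

**(II) Hermitian forms and lattices.** *Nondegenerate $\tau$-Hermitian forms over the real quadratic field $F$ are classified by rank and by determinant modulo norms from $F^\times$* (Landherr [L]). In particular, if $J=J^\dagger$ and $\det J$ is a nonzero rational square, then $J=T^\dagger T$ for some $T\in GL_8(F)$.

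*The group $\mathcal L$ is an arithmetic lattice in $SL_8(\mathbb R)$, and it is non-uniform if its form is isotropic* [M, Proposition 6.8.14]. The form is isotropic: write $d=n_1^2+\dots+n_4^2$ with $n_j\in\mathbb Z$ and take the vector $(\sqrt d,n_1,n_2,n_3,n_4,0,0,0)$.

**(III) Lengths.** *A closed geodesic whose deck transformation $g$ has eigenvalues $\lambda_1,\dots,\lambda_8$ has length $\big(\sum_j(\log|\lambda_j|)^2\big)^{1/2}$.* Indeed, after conjugation, $g$ shifts the parameter of a geodesic $\theta\mapsto e^{\theta Z}SO(8)$ by 1. Then $g=e^Zk$, where $k\in SO(8)$ commutes with $Z$.

## 3. Proof of the theorem

### Step 1. A normal form

For $s\in\mathbb C^\times$ write $t=(s+s^{-1})/2$ and $w=(s-s^{-1})/2$. Call $U,Y\in M_2(\mathbb C)$ an *$s$-pair* if $1,U,Y,UY$ are linearly independent over $\mathbb C$ and
$$\operatorname{tr}U=0,\quad\det U=1,\quad\operatorname{tr}Y=t,\quad\det Y=-\tfrac12,\quad\operatorname{tr}UY=w.$$
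We need two examples. The matrices (1) form an $s$-pair for $s=t+\sqrt{t^2-1}$. The matrices
$$U=\frac1{\sqrt2}\begin{pmatrix}i&1\\-1&-i\end{pmatrix},\qquad Y=\frac1{\sqrt2}\begin{pmatrix}1&0\\0&-1\end{pmatrix}\tag{2}$$
form an $i$-pair, with $t=0$ and $w=i$. In both examples, independence holds because $1,Y$ span the diagonal matrices and both off-diagonal entries of $U$ are nonzero.

For any $s$-pair define
$$B=(1-U)Y,\qquad u=\begin{pmatrix}U&B\\0&1\end{pmatrix},\qquad c=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad H=\begin{pmatrix}1&-Y\\-Y&1\end{pmatrix}.\tag{3}$$
Since $U^2=-1$, we have $u^4=c^2=1$. As $4\times 4$ matrices, $u$ and $c$ have determinant 1, and
$$\det H=\det(1-Y)\det(1+Y)=\tfrac14-t^2.\tag{4}$$
Let $\Phi$ be the free group on $a,b$. Define $\rho:\Phi\to SL_4(\mathbb C)$ by $\rho(a)=u^2c$ and $\rho(b)=cucu^3$.

**Lemma 1.** *For the pair (1), $\rho$ induces a faithful representation of $V$.*

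*Proof.* The matrix
$$P=\begin{pmatrix}0&E(1-Y^2)\\1&-Y\end{pmatrix}$$
is invertible by (4). Its columns are $e_3,e_4,\tilde ce_3,\tilde ce_4$, so $\tilde cP=Pc$. Since $B-Y=-UY$, we also have $\tilde uP=Pu$. Now apply (I). ∎

For any $s$-pair, let $Q$ be the $\mathbb Z[s,s^{-1}]$-span of $1,U,B,UB$. These four matrices form a basis of $M_2(\mathbb C)$, because $B=Y-UY$ and $UB=Y+UY$.

**Lemma 2.** *$Q$ is a ring and $\rho(\Phi)\subset M_2(Q)$. More precisely, for $W\in\Phi$, each block of $\rho(W)-1$ has the form*
$$f_0(s)+f_1(s)U+f_2(s)B+f_3(s)UB,$$
*with Laurent polynomials $f_j\in\mathbb Z[x,x^{-1}]$ that do not depend on $s$ or on the $s$-pair.*

*Proof.* We have
$$\operatorname{tr}B=t-w=s^{-1},\qquad \operatorname{tr}UB=t+w=s,\qquad \det B=2\cdot(-\tfrac12)=-1.$$
The Cayley–Hamilton identity for $2\times2$ matrices and its polarization
$$MM'+M'M=(\operatorname{tr}M)M'+(\operatorname{tr}M')M+\operatorname{tr}(MM')-\operatorname{tr}M\operatorname{tr}M'$$
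give
$$U^2=-1,\qquad B^2=1+s^{-1}B,\qquad BU=s+s^{-1}U-UB.\tag{5}$$
Consequently $B\cdot UB=sB-U$. So left multiplication by $U$ or $B$ acts on the basis $1,U,B,UB$ by a fixed matrix of integer Laurent polynomials, evaluated at $s$. In particular $Q$ is a ring.

Since $u^4=c^2=1$, the matrix $\rho(W)$ is a fixed positive word in $u,c$. Its blocks are therefore fixed noncommutative integer polynomials in $U,B$, and the claim follows. ∎

Below, an *involution* of a ring is an additive, product-reversing map whose square is the identity. We extend it to matrices over the ring by $(g^*)_{jk}=(g_{kj})^*$.

**Lemma 3.** *Suppose a subring of $M_2(\mathbb C)$ containing $1,U,Y$ has an involution with $U^*=-U$ and $Y^*=Y$. Then $H^*=H$, and $g^*Hg=H$ for all $g\in\rho(\Phi)$.*

*Proof.* Clearly $H^*=H$ and $c^*Hc=H$. Also $B^*=Y(1+U)$, so
$$u^*(Hu)=\begin{pmatrix}-U&0\\Y(1+U)&1\end{pmatrix}\begin{pmatrix}U&-UY\\-YU&1-Y(1-U)Y\end{pmatrix}=\begin{pmatrix}1&-Y\\-Y&1\end{pmatrix}.\qquad∎$$

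### Step 2. The subgroup $\Pi$

**Lemma 4.** *There is a finite-index subgroup $K<\Phi$ such that, for every $s$ and every $s$-pair,*
$$\rho(K)\subset 1+2t\,M_2(Q).$$

*Proof.* First take the $i$-pair (2). Lemma 3 applies with $*$ the usual conjugate transpose. The eigenvalues of $H$ are $1\pm1/\sqrt2$, so $H$ is positive definite and $\rho(\Phi)$ is bounded. By Lemma 2, $\rho(\Phi)$ lies in $M_2(Q)$, which is the $\mathbb Z[i]$-span of a $\mathbb C$-basis of $M_4(\mathbb C)$. Hence $\rho(\Phi)$ is finite. Let $K$ be the kernel of this representation.

For $W\in K$, linear independence shows that all the polynomials $f_j$ of Lemma 2 vanish at $i$. They are therefore divisible in $\mathbb Z[x,x^{-1}]$ by $x+x^{-1}=x^{-1}(x^2+1)$. Now evaluate at an arbitrary $s$, where $s+s^{-1}=2t$. ∎

Let $\Pi$ be the image of $K$ in $V$. It has finite index and does not depend on $d$ or $t$.

### Step 3. Embedding $\Pi$ in a congruence subgroup

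Fix positive integers $t,y$ with $t^2-dy^2=1$, and use the pair (1). Then $t\ge2$, $w=y\sqrt d$, and $s^{\pm1}=t\pm w\in\mathcal O$.

**Lemma 5.** *$\Pi$ embeds in $\Gamma(J,2t)$ for some $J=J^\dagger\in GL_8(F)$ whose determinant is a rational square.*

*Proof.* **The representation.** Let $A\subset M_2(\mathbb R)$ be the $F$-span of $Q$, a quaternion algebra over $F$. Identify the space of columns $A^2$ with $F^8$, using the basis $1,U,B,UB$ in each coordinate. Left multiplication gives an $F$-algebra homomorphism
$$L:M_2(A)\to M_8(F).$$
Since $Q$ is a ring and $s^{\pm1}\in\mathcal O$, we have $L(M_2(Q))\subset M_8(\mathcal O)$.

Our eight basis vectors are also an $\mathbb R$-basis of the real $4\times2$ matrices, on which $g\in M_2(A)$ acts column by column. So $L(g)$ is conjugate over $\mathbb R$ to $g\oplus g$. In particular, $L$ is injective and
$$\det L(g)=(\det g)^2.\tag{6}$$
By Lemmas 1, 2 and 4, $L\circ\rho$ embeds $V$ in $SL_8(\mathcal O)$ and sends $\Pi$ to matrices congruent to $I$ modulo $2t$.

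**The form.** The algebra $A$ also has the basis $1,U,Y,UY$. Cayley–Hamilton and its polarization give
$$U^2+1=0,\qquad Y^2-tY-\tfrac12=0,\qquad UY+YU-tU-w=0.$$
These relations present $A$ as an $F$-algebra, since they reduce every word in $U,Y$ to a combination of the four basis elements.

On the free $F$-algebra on $U,Y$, consider the involution that applies $\tau$ to scalars and sends $U\mapsto-U$, $Y\mapsto Y$. Because $\tau(t)=t$ and $\tau(w)=-w$, it fixes the first two relators and negates the third. It thus descends to an involution $*$ of $A$.

The basis elements $1,U,Y,UY$ have traces $2,0,t,w$, and their images under $*$ have traces $2,0,t,-w$. Hence $\operatorname{tr}(q^*)=\tau(\operatorname{tr}q)$ for all $q\in A$. Together with Lemma 3, this shows that
$$h(\xi,\eta)=\operatorname{tr}(\xi^*H\eta),\qquad \xi,\eta\in A^2,$$
is a $V$-invariant $\tau$-Hermitian form. Let $J$ be its Gram matrix under our identification $A^2=F^8$.

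**The determinant.** Let $G$ be the Gram matrix of the Hermitian form $\operatorname{tr}(p^*q)$ on $A$, in the basis $1,U,B,UB$. Its determinant is rational because $G^\dagger=G$. It is nonzero because $*$ is bijective and the trace pairing on $A\otimes_F\mathbb R=M_2(\mathbb R)$ is nondegenerate. By definition $J=(G\oplus G)\,L(H)$. So (4) and (6) give
$$\det J=\Big(\big(\tfrac14-t^2\big)\det G\Big)^2,$$
a nonzero rational square. ∎

### Step 4. The systole

**Lemma 6.** *Let $N\ge3$. Every non-unipotent $g\in\Gamma(J,N)$ has an eigenvalue $\lambda$ with $\big|\log|\lambda|\big|\ge\log(N-1)$.*

*Proof.* Let $\lambda_1,\dots,\lambda_8$ be the eigenvalues of $g$. Since $g^\dagger=Jg^{-1}J^{-1}$, the eigenvalues of $\tau(g)$ are their inverses. Let $\chi\in\mathcal O[x]$ be the characteristic polynomial of $(g-I)/N$. Then $\chi\cdot\tau(\chi)$ is a monic polynomial in $\mathbb Z[x]$ with roots $(\lambda_j^{\pm1}-1)/N$.

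These roots are not all zero, and the product of the nonzero ones is a nonzero integer. So one of them has modulus at least 1. Hence $|\lambda_j|\ge N-1$ or $|\lambda_j|^{-1}\ge N-1$ for some $j$. ∎

### Conclusion

Take $J$ from Lemma 5. By (II), $J=T^\dagger T$ for some $T\in GL_8(F)$. Put
$$\Lambda_t=T\,\Gamma(J,2t)\,T^{-1}.$$
This group contains a copy of $\Pi$.

Choose an integer $k\geq 1$ such that $kT$ and $kT^{-1}$ have entries in $\mathcal O$. Then $\Lambda_t\cap\mathcal L$ contains both $T\,\Gamma(J,2tk^2)\,T^{-1}$ and $\Gamma(I,2tk^2)$, so it has finite index in both $\Lambda_t$ and $\mathcal L$. By (II), $\Lambda_t$ is a non-uniform arithmetic lattice commensurable with $\mathcal L$.

Finally, apply Lemma 6 with $N=2t\ge4$. An element of finite order has all its eigenvalues on the unit circle, so it must be unipotent, and hence trivial. Thus $\Lambda_t$ is torsion-free. By (III), the deck transformation of a closed geodesic is not unipotent. Lemma 6 and (III) then show that the geodesic has length at least $\log(2t-1)$. This proves the theorem. ∎

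## Credit for standard ideas

Generating a quaternion order from two matrices with integral traces is a familiar device for arithmetic Kleinian groups [MR]. The matrix $H$ is modelled on the Gram matrix of a reflection group, with $u$ in the role of a quaternionic reflection of order four. Lemma 6 is a quantitative form of the classical eigenvalue proof of Minkowski's lemma that congruence subgroups are torsion-free.

## References

- [Bel] M. Belolipetsky, *On 2-systoles of hyperbolic 3-manifolds*, Geom. Funct. Anal. 23 (2013).
- [Ben] Y. Benoist, *Convexes divisibles III*, Ann. Sci. École Norm. Sup. 38 (2005).
- [CLT1] D. Cooper, D. Long, M. Thistlethwaite, *Computing varieties of representations of hyperbolic 3-manifolds into $SL(4,\mathbb R)$*, Experiment. Math. 15 (2006).
- [CLT2] D. Cooper, D. Long, M. Thistlethwaite, *Flexing closed hyperbolic manifolds*, Geom. Topol. 11 (2007).
- [H] P. Hillen, *Non-uniform lattices of large systole containing a fixed 3-manifold group*, arXiv preprint (2024).
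- [L] W. Landherr, *Äquivalenz Hermitescher Formen über einem beliebigen algebraischen Zahlkörper*, Abh. Math. Sem. Univ. Hamburg 11 (1936).
- [LR] D. Long, A. Reid, *Sequences of high rank lattices with large systole containing a fixed genus surface group*, New York J. Math. 25 (2019).
- [M] D. Witte Morris, *Introduction to Arithmetic Groups*, Deductive Press, 2015.
- [MR] C. Maclachlan, A. Reid, *The Arithmetic of Hyperbolic 3-Manifolds*, Springer, 2003.
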